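\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[a4paper,scale={0.72},marginratio={1:1}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bri}{\mathrm{bri}}
\newcommand{\mea}{\mathrm{mea}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\meatwo}{\mathrm{mea2}}
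\newcommand{\exctwo}{\mathrm{exc2}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title[Sharp integrability for conditioned random walks]
{Sharp integrability for the maximum\\ of conditioned random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a centered random walk with finite variance, the square of the diffusively
rescaled maximum is known to be uniformly integrable under the usual conditionings.
We show that for bridges and excursions the same holds for the fourth power,
and that four is optimal. This follows from a product bound for the tail of the maximum,
which holds in stable domains of attraction of every index.
We also give a necessary and sufficient condition for the uniform integrability
of any given power, and we prove tightness for pinning and wetting models
built on stable walks.
\end{abstract}

\maketitle

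\section{Introduction}

We study the maximum of a real random walk which is conditioned to return
to zero at a given time, to stay positive, or to avoid zero.
For centered walks with finite variance, Caravenna \cite{Car18} proved that the
\emph{square} of the diffusively rescaled maximum is uniformly integrable under all
these conditionings. He also showed that nothing better holds for the unconditioned walk.

\smallskip

In Section~\ref{sec:rw} we show that, when the endpoint is pinned, the optimal
exponent is \emph{four}. A bridge which travels far must also come back, and it pays for
both trips. We express this by a product bound for the tail of the maximum,
valid for walks attracted to a stable law of any index $\alpha\in(0,2]$.
We then characterize, for each walk, the powers of the maximum that are uniformly
integrable. They turn out to be the same for bridges, for positive excursions
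and for excursions away from zero.

\smallskip

In Section~\ref{sec:pin} we apply the product bound to \emph{pinning and wetting models},
extending the tightness theorem of \cite{Car18} to infinite variance.

\smallskip

The proofs are in Sections~\ref{sec:tail}--\ref{sec:tight}.

\section{Tails and moments of conditioned random walks}
\label{sec:rw}

Let $S_0=0$ and $S_n=X_1+\dots+X_n$, where the $X_i$ are i.i.d.\ with law $\mu$.
We write $\E[Z;A]$ for $\E[Z\ind_A]$.

\begin{assumption}\label{ass}
For some non-decreasing positive sequence $(a_n)$, the variables $S_n/a_n$ converge in law
to a strictly stable variable $Y$, of index $\alpha\in(0,2]$, with $0<\P(Y>0)<1$.
Moreover, we are in one of two cases.
\begin{itemize}
\item \emph{Discrete case}. The law $\mu$ is supported by $\Z$, and by no set
$b+d\Z$ with $d\ge2$. We put $f_n(x):=\P(S_n=x)$.
\item \emph{Continuous case}. The law $\mu$ has a density $f_1$, whose $n$-fold
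convolution $f_n$ is bounded for some $n$.
\end{itemize}
\end{assumption}

This is the framework of \cite{CC13}. That of \cite{Car18} is the special case
$\E[X_1]=0$, $\E[X_1^2]=\sigma^2<\infty$, $a_n=\sqrt n$,
which we call the \emph{finite variance case}.

Let $\sA$ be one of the sets $\R$, $(0,\infty)$, $\R\setminus\{0\}$.
Conditioning $(S_0,\dots,S_n)$ on $\{S_1,\dots,S_n\in\sA\}$ gives, respectively,
the three \emph{free-end laws}
\[
 \P_n\,,\qquad \P_n^\mea\,,\qquad \P_n^\meatwo\,.
\]
Conditioning on $\{S_1,\dots,S_{n-1}\in\sA,\ S_n=0\}$ gives the three \emph{pinned laws}
\[
 \P_n^\bri\,,\qquad \P_n^\exc\,,\qquad \P_n^\exctwo\,.
\]
In the continuous case, a pinned law is defined by the density on $\sA^{n-1}$
proportional to $\prod_{i=1}^nf_1(s_i-s_{i-1})$, with $s_0=s_n=0$.
All these laws are well defined for large $n$. We are interested in
\[
 M_n:=\max_{0\le i\le n}|S_i|\,.
\]
We say that $Z_n\ge0$ is \emph{uniformly integrable} (UI) under $\Q_n$ if
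$\lim_{K\to\infty}\limsup_{n\to\infty}\E_{\Q_n}[Z_n;Z_n>K]=0$.
This is the same as the uniform integrability of the family $(Z_n)_{n\ge n_0}$ for some $n_0$.

Theorems~2.2 and~2.4 of \cite{Car18} state that, in the finite variance case,
$M_n^2/n$ is UI under all six laws. Our first result gives the optimal exponents.

\begin{theorem}\label{th:mom}
Let Assumption~\ref{ass} hold, in the finite variance case, and let $p,q\ge2$.
\begin{enumerate}
\item Under each pinned law, $M_n^4/n^2$ is UI. More generally,
$(M_n/\sqrt n)^{p+q}$ is UI if
\begin{equation}\label{eq:pq}
 \E[(X_1^+)^p]<\infty\,,\qquad \E[(X_1^-)^q]<\infty\,.
\end{equation}
\item Given any $\Psi\ge0$ with $\Psi(x)/x^{p+q}\to\infty$ as $x\to\infty$, there is
a walk satisfying \eqref{eq:pq} such that $\Psi(M_n/\sqrt n)$ has infinite mean
under each pinned law, for every $n\ge4$.
\item Under $\P_n^\mea$, the power $(M_n/\sqrt n)^p$ is UI if and only if
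$\E[(X_1^+)^p]<\infty$. Under $\P_n$ or $\P_n^\meatwo$, it is UI if and only if
$\E[|X_1|^p]<\infty$.
\end{enumerate}
\end{theorem}

We deduce Theorem~\ref{th:mom} from a comparison with the unconditioned walk,
which does not need a finite variance. Define
\[
 \Phi_n^+(x):=\P\Big(\max_{i\le n}S_i>x\Big)\,,\qquad
 \Phi_n^-(x):=\P\Big(\min_{i\le n}S_i<-x\Big)\,.
\]

\begin{theorem}\label{th:tail}
Let Assumption~\ref{ass} hold and fix $\eps\in(0,1)$. There are $c,C\in(0,\infty)$ such that,
for all large $n$ and all $x>0$, each pinned law $\Q_n$ satisfies
\begin{equation}\label{eq:prod}
 \Q_n(M_n>x)\le C\,\Phi_n^+\big((1-\eps)x\big)\,\Phi_n^-\big((1-\eps)x\big)\,,
\end{equation}
while
\begin{equation}\label{eq:free}
\begin{split}
 c\,\Phi_n^+(x)\le\P_n^\mea(M_n>x)&\le C\,\Phi_n^+(x/3)\,,\\
 c\,\P(M_n>x)\le\P_n^\meatwo(M_n>x)&\le C\,\P(M_n>x/3)\,.
\end{split}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:stable}
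Let Assumption~\ref{ass} hold. Under each pinned law, $(M_n/a_n)^r$ is UI for all
$0<r<2\alpha$. For every $\alpha\in(0,2]$ there are walks for which this fails at $r=2\alpha$.
\end{corollary}

The bound \eqref{eq:prod} is false with $\eps=0$, see Remark~\ref{rem:eps}.
It is also false without some centering. Indeed, a walk with bounded steps of both signs
and negative drift has the same bridge as a centered walk, by exponential tilting,
whereas $\Phi_n^+((1-\eps)\sqrt n)\to0$.

\begin{remark}
Strong tail bounds for the maximum of excursions were known for walks
with steps at least $-1$, which encode Galton--Watson trees \cite{ADJ13,Kor17}.
For bridges whose steps have exponential moments, see e.g.\ \cite{HKS25}.
It was observed in \cite{DMS21}, through an exact formula, that the maximum of a bridge
can have a finite mean when the steps do not. We are not aware of earlier bounds
for general walks that go beyond the exponent two of \cite{Car18}.
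\end{remark}

The exponents above are optimal over classes of walks, but a given walk may do better.
The next result settles the question for each walk. For a fixed $r>0$ we put
\[
 g_{n,K}(y):=\big(|y|/a_n\big)^r\,\ind_{\{|y|>Ka_n\}}\,.
\]

\begin{theorem}\label{th:crit}
Let Assumption~\ref{ass} hold and let $r>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $(M_n/a_n)^r$ is UI under one of the three pinned laws;
\item[(ii)] $(M_n/a_n)^r$ is UI under all three pinned laws;
\item[(iii)] $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\
 n\,a_n\,\E\big[g_{n,K}(X_1)\,f_{n-1}(-X_1)\big]=0$.
\end{itemize}
In the discrete case they are also equivalent to
\begin{itemize}
\item[(iv)] $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\
 n\,\E\big[g_{n,K}(X_1);\,|S_n|\le a_n\big]=0$.
\end{itemize}
\end{theorem}

We do not claim that (iv) suffices in the continuous case.
For symmetric discrete walks, the criterion only involves two steps.

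\begin{corollary}\label{cor:sym}
In the discrete case, if $\mu$ is symmetric, then \emph{(i)--(iv)} are equivalent to
\begin{equation}\label{eq:sym}
 \lim_{K\to\infty}\limsup_{n\to\infty}\
 n^2\,\E\big[g_{n,K}(X_1);\,|X_1+X_2|\le a_n\big]=0\,.
\end{equation}
If $\mu(y)\asymp|y|^{-1-\gamma}$ as $|y|\to\infty$, this holds if and only if $r<2\gamma+1$.
If the variance is finite and $r\ge5$, it holds if and only if $\sum_y|y|^r\mu(y)^2<\infty$.
\end{corollary}

\section{Tightness for stable pinning and wetting models}
\label{sec:pin}

Fix a walk as in Assumption~\ref{ass} and an arbitrary positive sequence $(\xi_n)$.
Let $\lambda$ be the counting measure on $\Z\setminus\{0\}$ in the discrete case,
and the Lebesgue measure in the continuous case. The \emph{pinning model} is the law
on paths $(x_0=0,x_1,\dots,x_N)$ proportional to
\[
 \prod_{n=1}^N f_1(x_n-x_{n-1})\,\big(\lambda(\dd x_n)+\xi_n\,\delta_0(\dd x_n)\big)\,.
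\]
The \emph{wetting model} is obtained by conditioning on $x_1,\dots,x_N\ge0$
(see \cite{BM23} for an overview in the stable setting).
Both models have a constrained version, with $x_N=0$.

As in \cite[Definition~3.1]{Car18}, all these laws can be sampled in two stages.
One first draws times $0=t_0<\dots<t_k\le N$. One then concatenates independent \emph{pieces},
with a pinned law on each $[t_{i-1},t_i]$ and, if $t_k<N$, a free-end law on $[t_k,N]$.
We call any law of this form an \emph{excursion measure}. The law of the times $t_i$ is
arbitrary, provided that the laws of the pieces are well defined.

\begin{theorem}\label{th:tight}
Let Assumption~\ref{ass} hold. In the continuous case, suppose also that $f_1$
is continuous and vanishes at infinity. For any sequence $(\bP_N)$ of excursion measures,
the laws of $(x_{\lfloor Nt\rfloor}/a_N)_{t\in[0,1]}$ are tight in $D([0,1])$ with
the Skorokhod $J_1$ topology. If $\alpha=2$, all limit points are supported by continuous paths.
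\end{theorem}

The finite variance case is \cite[Theorem~3.5]{Car18}. The main point is to show that a piece of length
$t\ll N$ reaches a height of order $a_N$ with probability $o(t/N)$.
When $\alpha<2$ this is false for the unconditioned walk,
but \eqref{eq:prod} gives the bound $O((t/N)^2)$ for pinned pieces.

\section{Proof of Theorem~\ref{th:tail}}
\label{sec:tail}

From now on $c,C\in(0,\infty)$ are constants that may change from line to line.
They depend only on the walk, on $(a_n)$ and on parameters that have been fixed.
We fix $\beta\in(0,\alpha)$. A hat marks objects defined from the walk $\hat S=-S$,
which also satisfies Assumption~\ref{ass}.

\step{1} We collect what we need about the unconditioned walk.
The sequence $(a_n)$ is regularly varying with index $1/\alpha\ge\frac12$,
so Potter's bounds \cite{BGT87} give
\begin{equation}\label{eq:potter}
 c\,(N/n)^{1/3}\le a_N/a_n\le C\,(N/n)^{1/\beta}\,,\qquad 1\le n\le N\,.
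\end{equation}
The process $S_{\lfloor nt\rfloor}/a_n$ converges in the $J_1$ topology to a stable
process \cite{Sko57}, so $M_n/a_n$ is tight. By the local limit theorem \cite{GK54},
$\sup_x|a_nf_n(x)-\varphi(x/a_n)|\to0$, where the density $\varphi$ of $Y$ is bounded, continuous
and strictly positive. In the discrete case we also use the following consequence of
\cite[eq.~(4.2)]{CC13}: for fixed $L>1$, large $n$ and integers $x,y\in[a_n/L,La_n]$,
\begin{equation}\label{eq:connect}
 \P\big(x+S_i>0\ \ \forall i<n,\ \ x+S_n=y\big)\ge c/a_n\,.
\end{equation}

We fix $R\ge1$ such that $\P(M_n>Ra_n)\le\frac12$ for all $n$ and,
for both $S$ and $\hat S$ and for large $n$,
\begin{equation}\label{eq:R}
 \P\big(M_n\le Ra_n,\ S_k>0\ \ \forall k\in[n,2n]\big)\ge c\,.
\end{equation}
To find $R$, take $R_1$ satisfying the first requirement. Then $\P(\pm S_n>R_1a_n)\ge4c$ for
some $c>0$ and large $n$. It suffices to take $R\ge R_1$ with $\P(M_n>Ra_n)\le2c$ and
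to apply the Markov property at time $n$.

Cutting $[0,n]$ into blocks of length $m$ gives
$(1-\P(M_m>2Ra_n))^{\lfloor n/m\rfloor}\ge\frac12$, hence $\P(M_m>2Ra_n)\le2m/n$ for all $m,n$.
Apply this with $n$ replaced by the largest $n'$ such that $2Ra_{n'}\le ta_n$ (with $n'=0$ if there is none).
By \eqref{eq:potter} we have $n'+1\ge cn\min\{t^\beta,t^3\}$, so
\begin{equation}\label{eq:max}
 \P(M_m>ta_n)\le C\,\frac mn\,\max\{t^{-\beta},t^{-3}\}\,,\qquad m,n\in\N,\ t>0\,.
\end{equation}

\step{2} We show how to remove the constraint to stay in $\sA$. Put
\[
 \tau:=\min\{k\ge1:S_k\notin\sA\}\,,\quad u_n:=\P(\tau>n)\,,\quad
 T_x:=\min\{k\ge1:S_k>x\}\,,\quad \theta_kS:=(S_{k+i}-S_k)_{i\ge0}\,.
\]
We use the same $\sA$ to define $\hat\tau$ and $\hat u_n$.
The next lemma develops the last-zero decomposition of \cite[Section~5]{Car18}.

\begin{lemma}\label{lem:ren}
The following hold for large $m$.
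\begin{itemize}
\item[(a)] For every measurable set of paths $E$,
\[
 \P(S\in E,\ \tau>m)\le C\,u_m\,\P\big(\exists k\le m:\ |S_k|\le Ra_m,\ \theta_kS\in E\big)\,.
\]
\item[(b)] If $H\ge0$ satisfies $H(z)\le C_0H(z+z')$ for all $z$ and all $|z'|\le Ra_m$, then
\[
 \sum_{k=0}^m\E[H(S_k);\tau>k]\le C\,C_0\,u_m\sum_{k=0}^{2m}\E[H(S_k)]\,.
\]
\item[(c)] For $x>0$ we have $\P(T_x\le m,\ T_x<\tau)\ge u_m\,\Phi_m^+(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cR$ be the renewal set obtained by iterating $\tau$: it contains $0$, and the point
following $k\in\cR$ is $k+\tau(\theta_kS)$. Note that $S_k\le0$ for all $k\in\cR$.
Put $V_k:=\{k\in\cR,\ |S_k|\le Ra_m\}$. On the event in \eqref{eq:R}, with $n=m$,
the last point of $\cR\cap[0,2m]$ is some $k\le m$, and $V_k$ occurs. Hence
\begin{equation}\label{eq:V}
 c\le\sum_{k=0}^m\P(V_k)\,u_{2m-k}\le u_m\sum_{k=0}^m\P(V_k)\,.
\end{equation}
For $0\le k\le m$, the events $V_k\cap\{\theta_kS\in E,\ \tau(\theta_kS)>m\}$ are disjoint
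and have probability $\P(V_k)\,\P(S\in E,\tau>m)$. With \eqref{eq:V} this gives (a).
Decomposing according to the last point of $\cR$ before time $l$, we get
\[
 \sum_{l=0}^{2m}\E[H(S_l)]\ge\sum_{k,i=0}^m\E\big[H(S_{k+i});V_k,\ \tau(\theta_kS)>i\big]
 \ge\frac1{C_0}\sum_{k=0}^m\P(V_k)\sum_{i=0}^m\E[H(S_i);\tau>i]\,,
\]
which gives (b). Finally, suppose $T_x\le m$ and let $k$ be the last point of $\cR\cap[0,T_x]$.
Since $S_k\le0$, the walk $\theta_kS$ exceeds $x$ within $m$ steps and before leaving $\sA$. Thus
$\Phi_m^+(x)\le\P(T_x\le m,T_x<\tau)\sum_{k\le m}\P(k\in\cR)$.
Since $\sum_{k\le m}\P(k\in\cR)u_{m-k}=1$, the last sum is at most $1/u_m$. This proves (c).
\end{proof}

We record three consequences, for large $m$. By (a),
\begin{equation}\label{eq:a}
 \P\Big(\tau>m,\ \max_{i\le n}S_i>x\Big)\le C\,u_m\,\Phi_{n+m}^+(x-Ra_m)\,,
\end{equation}
and likewise with $|S_i|$ in place of $S_i$. By (b) with $H\equiv1$,
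\begin{equation}\label{eq:doubling}
 \sum_{k=0}^mu_k\le C\,m\,u_m\,,\qquad\text{hence}\qquad
 u_k\le C\,\frac mk\,u_m\quad\text{for }1\le k\le m\,.
\end{equation}
Lastly, the walk stays above $x-Ra_m$ during the $m$ steps following $T_x$ with
probability at least $\frac12$. Therefore
\begin{equation}\label{eq:stay}
 \P(T_x\le m,\ T_x<\tau)\le2\,\P\big(T_x\le m,\ \tau>m,\ S_m>x-Ra_m\big)\,,\qquad x\ge Ra_m\,.
\end{equation}

\step{3} We prove \eqref{eq:free}. By (c) and \eqref{eq:stay},
$\P(T_x\le n\,|\,\tau>n)\ge\frac12\Phi_n^+(x)$ for $x\ge Ra_n$.
By \eqref{eq:a} and the bound $\Phi_{2n}^+(y)\le2\Phi_n^+(y/2)$, we have
$\P(T_x\le n\,|\,\tau>n)\le C\Phi_n^+(x/3)$ for $x\ge3Ra_n$.
Both inequalities extend to all $x>0$, with other constants, because $\Phi_n^+(Ra_n)\ge c$.
For $\sA=(0,\infty)$ this is the first line of \eqref{eq:free}.
For $\sA=\R\setminus\{0\}$ we apply these inequalities to both $S$ and $\hat S$ and get the second line.

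\step{4} We estimate the normalizing constant of the pinned laws.
In the discrete case put $\Pi_n^y(E):=\P(E,\ S_n=y)$. In the continuous case, let $\Pi_n^y(E)$ be the integral of
$\ind_E\prod_{i=1}^nf_1(s_i-s_{i-1})$ over $s_1,\dots,s_{n-1}$, with $s_0=0$ and $s_n=y$.
With $\cC_n:=\{S_1,\dots,S_{n-1}\in\sA\}$, the pinned law is
\[
 \Q_n=\Pi_n^0(\,\cdot\,\cap\cC_n)/z_n\,,\qquad z_n:=\Pi_n^0(\cC_n)\,.
\]
Time reversal, $(S_i)\mapsto(S_{n-i})$, maps $\Q_n$ to $\hat\Q_n$.
If $E$ is determined by the increments outside a block of $\ell$ indices, with $\ell$ large,
then integrating over that block first gives
\begin{equation}\label{eq:block}
 \Pi_n^y(E)\le\|f_\ell\|_\infty\,\P(E)\le C\,\P(E)/a_\ell\,.
\end{equation}
We say that we \emph{free} the block. This device is standard for local large deviations,
see e.g.\ \cite{CD19}.

Let $h:=\lfloor n/2\rfloor$ and let $E$ be determined by the first $h$ steps.
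Keep the constraint $\cC_n$ only on the first $h$ and the last $\lfloor n/4\rfloor$ steps, and free
the remaining block. By \eqref{eq:doubling},
\begin{equation}\label{eq:half0}
 \Pi_n^0(E\cap\cC_n)\le C\,\frac{\hat u_n}{a_n}\,\P(E,\ \tau>h)\,.
\end{equation}
We claim that, for large $n$,
\begin{equation}\label{eq:z}
 c\,\frac{u_n\hat u_n}{a_n}\le z_n\le C\,\frac{u_n\hat u_n}{a_n}\,.
\end{equation}
(For $\P_n^\exc$, and in many cases for $\P_n^\exctwo$, precise asymptotics of $z_n$
are known \cite{CC13,Kes63,Uch19}.) The upper bound follows from \eqref{eq:half0} and \eqref{eq:doubling}.

Consider the lower bound in the continuous case. If $\sA\ne(0,\infty)$, then $z_n=f_n(0)$ and
$u_n=\hat u_n=1$. Let $\sA=(0,\infty)$. For $\Pi_n^0$-almost every path, exactly one of the $n$ cyclic
rotations of the increments lies in $\cC_n$, as in Spitzer's lemma \cite{Spi56}. Hence $z_n=f_n(0)/n$. Moreover
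\begin{equation}\label{eq:uu}
 u_n\hat u_n\le1/n\qquad\text{for }\sA=(0,\infty)\,,
\end{equation}
because each $k\in\{0,\dots,n\}$ is the unique minimum point of $S$ on $[0,n]$ with probability
$\hat u_ku_{n-k}\ge u_n\hat u_n$. So the lower bound holds.
In the discrete case it is the next lemma, with $m=0$ and $F\equiv1$.

\begin{lemma}\label{lem:glue}
In the discrete case, let $N$ be large, $t:=\lfloor N/8\rfloor$ and $0\le m\le N/2$. For all $F\ge0$,
\[
 z_N\,\E_{\Q_N}\big[F(X_{t+1},\dots,X_{t+m})\big]\ge c\,\frac{u_N\hat u_N}{a_N}\,
 \E\Big[F(X_1,\dots,X_m);\ \min_{i\le m}S_i\ge-a_N,\ S_m\le a_N\Big]\,.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ren}(c) and \eqref{eq:stay}, with $x=2a_N+Ra_t$, give
$\P(\tau>t,\,S_t>2a_N)\ge cu_t$. By \eqref{eq:a}, $\P(\tau>t,\,S_t>La_N)\le\frac c2u_t$
if $L$ is a large constant. Thus
\[
 \P\big(\tau>t,\ S_t\in[2a_N,La_N]\big)\ge c\,u_N\,,
\]
and the same holds for $\hat S$, with $\hat u_N$. We impose these two events on the first $t$ steps and
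on the time-reversed last $t$ steps. On the steps $t+1,\dots,t+m$ we impose the event in the statement.
Then the path stays positive during these steps, and $S_{t+m}\in[a_N,(L+1)a_N]$.
It remains to join $S_{t+m}$ to $S_{N-t}$ by a positive path of length $N-2t-m\ge N/4$.
By \eqref{eq:connect}, this has probability at least $c/a_N$.
\end{proof}

From \eqref{eq:half0} and \eqref{eq:z} we get, for $E$ determined by the first $h$ steps,
\begin{equation}\label{eq:half}
 \Q_n(E)\le C\,\P(E,\ \tau>h)/u_n\,.
\end{equation}
This bound is trivially true for the free-end laws as well.

\step{5} We prove \eqref{eq:prod}, with $2\eps$ in place of $\eps$.
We may assume $x\ge Ra_n/\eps$, because $\Phi_n^\pm(Ra_n/\eps)\ge c$ for large $n$.
We first show that
\begin{equation}\label{eq:local}
 \Pi_m^y(\cC_m)\le C\,\frac{u_n}{a_n}\,\Phi_n^+\big((1-2\eps)x\big)\,,\qquad n/2\le m\le n,\quad y>x\,.
\end{equation}
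Put $L:=\lceil1/\eps\rceil$ and $\ell:=\lfloor n/(2L+4)\rfloor$. For $j=0,\dots,L+1$, let $\Delta_j$
be the sum of the increments in the block $I_j:=\{j\ell+1,\dots,(j+1)\ell\}$.
We keep the constraint $\cC_m$ only on $I_0$, and we distinguish two cases.
\begin{itemize}
\item If $\Delta_j\le\eps y$ for some $j\in\{1,\dots,L\}$, the increments outside $I_j$ add up
to more than $(1-\eps)x$. We free $I_j$. By \eqref{eq:a}, each $j$ contributes at most
\[
 \frac C{a_\ell}\,\P\big(\tau>\ell,\ S_{m-\ell}>(1-\eps)x\big)
 \le C\,\frac{u_\ell}{a_\ell}\,\Phi_m^+\big((1-\eps)x-Ra_\ell\big)\,.
\]
\item Otherwise $\Delta_1+\dots+\Delta_L>x$. We free $I_{L+1}$ and get the contribution
$Cu_\ell\,\Phi_n^+(x)/a_\ell$.
\end{itemize}
Since $u_\ell/a_\ell\le Cu_n/a_n$ and $Ra_\ell\le\eps x$, this proves \eqref{eq:local}.

Now split a pinned path at time $T_x$ and reverse its second part:
\[
 \Pi_n^0(\cC_n,\ T_x\le h)=\sum_{k=1}^h\E\big[\hat\Pi_{n-k}^{S_k}(\cC_{n-k});\ T_x=k<\tau\big]
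 \le C\,\frac{\hat u_n}{a_n}\,\Phi_n^-\big((1-2\eps)x\big)\,\P(T_x\le h,\ T_x<\tau)\,,
\]
where we applied \eqref{eq:local} to $\hat S$. By \eqref{eq:stay}, \eqref{eq:a} and \eqref{eq:doubling},
the last probability is at most $Cu_n\Phi_n^+((1-\eps)x)$. Dividing by $z_n$, we obtain
\[
 \Q_n\Big(\max_{i\le h}S_i>x\Big)\le C\,\Phi_n^+\big((1-2\eps)x\big)\,\Phi_n^-\big((1-2\eps)x\big)\,.
\]
The right side does not change when $S$ is replaced by $\hat S$. By time reversal, the same bound
therefore holds for $\max_{n-h\le i\le n}S_i$. Negative values are only possible when
$\sA=-\sA$, and then they are covered by the bound for $\hat S$. \qed

\begin{remark}\label{rem:eps}
Let $\mu$ be centered, with support $\{-1,1,2\}\cup\{y_k\}_{k\ge1}$, where $y_k=10^{3^k}$ and
$\mu(y_k)=y_k^{-3}$. Take $n=y_k+1$ and $x=n-2$. One step $y_k$ followed by $n-1$ steps $-1$ gives
$\P_n^\exc(M_n>x)\ge c\,n^{-3/2}\mu(-1)^{n-1}$, by \eqref{eq:z} and \eqref{eq:uu}.
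On the other hand $\Phi_n^-(x)=\mu(-1)^{n-1}$. Steps below $y_k$ are at most $n^{1/3}$,
so Hoeffding's maximal inequality gives
$\Phi_n^+(x)\le n\P(X_1\ge y_k)+e^{-cn^{1/3}}\le Cn^{-2}$.
Thus \eqref{eq:prod} with $\eps=0$ fails by a factor of order at least $\sqrt n$.
\end{remark}

\section{Proof of Theorem~\ref{th:mom} and Corollary~\ref{cor:stable}}
\label{sec:mom}

For $z\ge0$ and $r,K>0$ we have
\begin{equation}\label{eq:layer}
 (1-2^{-r})\,z^r\,\ind_{\{z>2K\}}\le r\int_K^\infty t^{r-1}\,\ind_{\{z>t\}}\,\dd t\le z^r\,\ind_{\{z>K\}}\,.
\end{equation}
Hence $(M_n/a_n)^r$ is UI under $\Q_n$ if and only if
$\lim_K\limsup_n\int_K^\infty t^{r-1}\Q_n(M_n>ta_n)\,\dd t=0$.

\step{1} We prove parts (1) and (3) of Theorem~\ref{th:mom}. We use a classical argument
of Hoffmann-J{\o}rgensen \cite{HJ74}. If no step exceeds $x$, then in order to exceed $2jx$
the walk must complete $j$ successive rises of more than $x$. By the strong Markov property,
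$\Phi_n^+(2jx)\le n\P(X_1>x)+\Phi_n^+(x)^j$. Kolmogorov's inequality then gives
\[
 \Phi_n^\pm(2jt\sqrt n)\le n\,\P(\pm X_1>t\sqrt n)+(\sigma/t)^{2j}\,.
\]
Assume \eqref{eq:pq} and take $2j>\max\{p,q\}$. Since $p,q\ge2$, for all $n$ we have
\[
 \int_K^\infty t^{p-1}\,\Phi_n^+(2jt\sqrt n)\,\dd t\le\E\big[X_1^p;X_1>K\big]+CK^{p-2j}\,,
 \qquad \sup_{t>0}\ t^q\,\Phi_n^-(t\sqrt n)\le C\,.
\]
Together with \eqref{eq:prod}, these bounds show that
$\int_K^\infty t^{p+q-1}\Q_n(M_n>t\sqrt n)\,\dd t\to0$ as $K\to\infty$, uniformly over large $n$.
This is part (1). The first bound, applied to $S$ and $\hat S$, and \eqref{eq:free} give the
sufficiency in part (3). The necessity follows from \eqref{eq:free} and
$\Phi_n^\pm(x)\ge\P(\pm X_1>x)$.

The first claim of Corollary~\ref{cor:stable} follows from \eqref{eq:prod} and \eqref{eq:max}, which give
$\Q_n(M_n>ta_n)\le Ct^{-2\beta}$ for $t\ge1$ and any $\beta<\alpha$.

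\step{2} We give the examples. Suppose that $\mu$ charges $-1$, $0$ and $1$, and let $n\ge4$, $y\ge2$.
The path with increments $1,y,-y,0,\dots,0,-1$ is allowed under each pinned law, so
\begin{equation}\label{eq:spike}
 \Q_n(M_n=y+1)\ge c_n\,\mu(y)\,\mu(-y)\,,
\end{equation}
with $c_n>0$ independent of $y$. For part (2) of Theorem~\ref{th:mom}, choose integers
$2\le y_1<y_2<\dots$ such that $\Psi(x)\ge16^kx^{p+q}$ for all $x\ge y_k/k$. Put
$\mu(y_k)=4^{-k-1}y_k^{-p}$ and $\mu(-y_k)=4^{-k-1}y_k^{-q}$, and distribute the remaining mass over
the three points $-1,0,1$ so that $\mu$ is centered. Then \eqref{eq:pq} holds. By \eqref{eq:spike}, each $k\ge\sqrt n$
contributes at least a fixed positive amount to the mean of $\Psi(M_n/\sqrt n)$.

For Corollary~\ref{cor:stable}, let $\mu(y)$ be proportional to
$(1+|y|)^{-1-\alpha}+\sum_{k\ge1}k^{-1/2}2^{-\alpha k}\ind_{\{|y|=2^k\}}$.
If $\alpha<2$, then $\P(X_1>x)\sim cx^{-\alpha}$. If $\alpha=2$, then $\E[X_1^2;|X_1|\le x]\sim c\log x$.
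Since $\mu$ is symmetric, Assumption~\ref{ass} holds. By \eqref{eq:spike}, $\E_{\Q_n}[M_n^{2\alpha}]$
is at least a positive multiple of $\sum_k1/k=\infty$. \qed

\section{Proof of Theorem~\ref{th:crit} and Corollary~\ref{cor:sym}}
\label{sec:crit}

Throughout this section $\Q_n$ is one of the pinned laws, and $n$ is large.

\step{1} We show that $(M_n/a_n)^r$ is UI under $\Q_n$ if and only if
\begin{equation}\label{eq:J}
 \lim_{K\to\infty}\limsup_{n\to\infty}\ \E_{\Q_n}\Big[\sum_{i=1}^ng_{n,K}(X_i)\Big]=0\,.
\end{equation}
Let $J_n(x)$ be the number of $i\le n$ with $|X_i|>x$. Let $D_n(x)$ be the largest number of intervals
$[s,t]\subseteq[0,n]$, with disjoint interiors, such that $|S_t-S_s|>x$. Then
\begin{equation}\label{eq:JD}
 J_n(x)\le D_n(x)\,,\qquad\text{and}\qquad
 J_n(x)=0,\ M_n>2jx\ \ \Longrightarrow\ \ D_n(x)\ge j\,.
\end{equation}
If $D_n(x)\ge j$, the walk completes $j$ successive displacements of more than $x/2$ by time $n$. Hence
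\begin{equation}\label{eq:D}
 \P(D_n(x)\ge j)\le\P(M_n>x/2)^j\,.
\end{equation}
If $D_n(x)>2j$, then one of $[0,h]$ and $[n-h,n]$ contains $j$ of the intervals, where $h=\lfloor n/2\rfloor$.
By time reversal, \eqref{eq:half}, Lemma~\ref{lem:ren}(a) and \eqref{eq:D},
\[
 \Q_n(D_n(x)>2j)\le C\,\P(D_{2h}(x)\ge j)\le C\,\P(M_n>x/2)^j\,,
\]
with $C$ independent of $j$. Now fix $j>r/\beta$ and take $x=ta_n$ with $t\ge2R$, so that
$\P(M_n>x/2)\le\frac12$. Summing the previous bound and using \eqref{eq:max}, we get
$\E_{\Q_n}[D_n(x);D_n(x)>2j]\le Ct^{-\beta j}$. By \eqref{eq:JD},
\begin{align*}
 \Q_n\big(M_n>(4j+2)ta_n\big)&\le\E_{\Q_n}[J_n(ta_n)]+Ct^{-\beta j}\,,\\
 \E_{\Q_n}[J_n(ta_n)]&\le2j\,\Q_n(M_n>ta_n/2)+Ct^{-\beta j}\,.
\end{align*}
We multiply by $t^{r-1}$, integrate over $t>K$ and use \eqref{eq:layer}. This proves the claim.

For the bridge, the expectation in \eqref{eq:J} equals $n\,\E[g_{n,K}(X_1)f_{n-1}(-X_1)]/f_n(0)$,
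so \eqref{eq:J} is condition (iii). In the continuous case $\P_n^\exctwo=\P_n^\bri$. Moreover, by the rotation argument in
Section~\ref{sec:tail}, symmetric functions of the increments have the same law under
$\P_n^\exc$ and $\P_n^\bri$. This proves the theorem in the continuous case.

\smallskip

From now on we are in the discrete case. It remains to prove that (iv) implies \eqref{eq:J}
for each pinned law, and that (i) implies (iv). We put
\[
 W_n(K):=n\,\E\big[g_{n,K}(X_1);\,|S_n|\le a_n\big]\,.
\]

\step{2} We separate big steps from small ones, and we deduce a bound on $f_m$.
Let $\nu$ be the restriction of $\mu$ to $\{|y|>a_n\}$, and let $\pi$ be its mass. Let $\tilde S$ be the walk with
step law $\mu(\,\cdot\,|\,[-a_n,a_n])$, and let $\tilde f_k$ be the mass function of $\tilde S_k$.
The convergence criteria for sums of independent variables \cite{GK54} give
\[
 n\pi\le C\,,\qquad n\,\big|\E[X_1;|X_1|\le a_n]\big|\le Ca_n\,,\qquad n\,\E[X_1^2;|X_1|\le a_n]\le Ca_n^2\,.
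\]
So $\E[e^{\pm\tilde S_1/a_n}]\le1+C/n$. For $k\le2n$ it follows that $\E[e^{|\tilde S_k|/a_n}]\le C$.
Also $(1-\pi)^k\ge c$, so the law of $(\tilde S_i)_{i\le k}$ is at most $C$ times that of $(S_i)_{i\le k}$.
In particular $\|\tilde f_k\|_\infty\le C/a_k$ (with $a_0:=a_1$), and for some constant $R'$
\begin{equation}\label{eq:small}
 \P\Big(\max_{k\le2n}|\tilde S_k|\le R'a_n\Big)\ge\tfrac12\,.
\end{equation}
Define
\[
 w(z):=e^{-|z|/(2a_n)}\,,\qquad H_m(z):=\E[w(z+S_m)]\,.
\]
Then $H_m(z+z')\ge w(z')H_m(z)$. By tightness it follows that $H_m\le CH_{m'}$ for $m\le m'\le6n$.

If $\tilde S_k=z$, then one of the two halves of the sum is at least $|z|/2$ in absolute value.
Freeing the other half gives $\tilde f_k(z)\le Cw(z)/a_k$ for $0\le k\le n$. Now let $n/4\le m\le n$.
We have $a_n/a_{m-j}\le C2^j$ for $0\le j\le m$, as one sees by treating $j\le m/2$ and $j>m/2$ separately.
Since $2^j\binom mj\le\binom{2n}j$, decomposing according to the number $j$ of big steps yields
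\[
 f_m(-z)\le\sum_{j=0}^m\binom mj\int\tilde f_{m-j}(-z-y)\,\nu^{*j}(\dd y)
 \le\frac C{a_n}\sum_{j=0}^{2n}\binom{2n}j\int w(z+y)\,\nu^{*j}(\dd y)\,.
\]
The same decomposition of $S_{2n}$, together with \eqref{eq:small}, shows that the last sum is at most $CH_{2n}(z)$. Thus
\begin{equation}\label{eq:harnack}
 f_m(-z)\le C\,H_{2n}(z)/a_n\,,\qquad n/4\le m\le n,\quad z\in\Z\,.
\end{equation}

The weight $w$ will be handled by passing to longer walks. First note that
\begin{equation}\label{eq:w}
 w(z)\le C\sum_{k\ge1}e^{-k/2}\,\ind_{\{|z|\le ka_n\}}\,.
\end{equation}
By \eqref{eq:potter} we can fix an integer $\Lambda\ge14$ such that $N_k:=\Lambda k^3n$ satisfies
\begin{equation}\label{eq:Nk}
 2(k+R')\,a_n\le a_{N_k}\le b_k\,a_n\,,\qquad b_k:=Ck^{3/\beta}\,,
\end{equation}
for all $k\ge1$. If $1\le m\le7n$, then $\P(|S_{N_k-m}|\le a_{N_k}/2)\ge c$. So for any $g\ge0$,
\begin{equation}\label{eq:append}
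 \E\big[g(X_1);\,|S_m|\le(k+R')a_n\big]\le C\,\E\big[g(X_1);\,|S_{N_k}|\le a_{N_k}\big]\,.
\end{equation}

\step{3} We prove that (iv) implies \eqref{eq:J}. Write $g=g_{n,K}$, and let $i\le\lceil n/2\rceil$ and $0\le l\le n/8$.
Keeping the constraint only before time $i$ and on the last $l$ steps, we have
\[
 z_n\,\E_{\Q_n}[g(X_i)]\le\int\E\big[f_{n-i-l}(\hat S_l-S_{i-1}-y);\ \tau>i-1,\ \hat\tau>l\big]\,g(y)\,\mu(\dd y)\,,
\]
where here $\hat S$ is an \emph{independent} copy of $-S$. We average over $l$, sum over $i$
and use \eqref{eq:harnack}:
\[
 z_n\sum_{i\le\lceil n/2\rceil}\E_{\Q_n}[g(X_i)]\le\frac C{na_n}\int\sum_{i,l=0}^n
 \E\big[H_{2n}(y+S_i-\hat S_l);\ \tau>i,\ \hat\tau>l\big]\,g(y)\,\mu(\dd y)\,.
\]
By Lemma~\ref{lem:ren}(b), for every $z$,
\[
 \sum_{i=0}^n\E[H_{2n}(z+S_i);\tau>i]\le Cu_n\sum_{i=0}^{2n}H_{2n+i}(z)\le C\,n\,u_n\,H_{4n}(z)\,.
\]
In the same way $\sum_{l\le n}\E[H_{4n}(y-\hat S_l);\hat\tau>l]\le Cn\hat u_nH_{6n}(y)$.
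The indices $i>\lceil n/2\rceil$ give the same bound by time reversal, since $g$ and $w$ are even.
By \eqref{eq:z}, \eqref{eq:w} and \eqref{eq:append}, we obtain
\[
 \E_{\Q_n}\Big[\sum_{i=1}^ng(X_i)\Big]\le C\,n\,\E\big[g(X_1)\,w(S_{6n+1})\big]
 \le C\sum_{k\ge1}e^{-k/2}\,n\,\E\big[g(X_1);\,|S_{N_k}|\le a_{N_k}\big]\,.
\]
For any $K_0>0$, \eqref{eq:Nk} gives $g_{n,K}(y)\le b_k^r\big(g_{N_k,K_0}(y)+K_0^r\ind_{\{|y|>Ka_n\}}\big)$.
Moreover $n\P(|X_1|>Ka_n)\le CK^{-\beta}$ for $K\ge1$, by \eqref{eq:max}. Since $\sum_ke^{-k/2}b_k^r<\infty$,
\[
 \E_{\Q_n}\Big[\sum_{i=1}^ng_{n,K}(X_i)\Big]\le C\Big(\sup_{N\ge n}W_N(K_0)+K_0^r\,K^{-\beta}\Big)\,.
\]
Letting $n\to\infty$, then $K\to\infty$ and finally $K_0\to\infty$, we get \eqref{eq:J}.

\step{4} We prove that (i) implies (iv). Let $K\ge1$, so that $g=g_{n,K}$ vanishes on small steps.
For $y=(y_1,\dots,y_j)$ put $\Sigma(y):=\sum_iy_i$ and $g^*(y):=\max_ig(y_i)$.
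We write $W_n(K)=\E[\sum_{i\le n}g(X_i);|S_n|\le a_n]$ and decompose according to the big steps.
Since $\P(|\Sigma(y)+\tilde S_{n-j}|\le a_n)\le Cw(\Sigma(y))$, by \eqref{eq:w} we get
\[
 W_n(K)\le C\sum_{k\ge1}e^{-k/2}A_k\,,\qquad
 A_k:=\sum_{j=1}^nj\binom nj\int_{\{|\Sigma|\le ka_n\}}g^*\,\dd\nu^{\otimes j}\,.
\]
Let $G_{j,k}\subseteq\{|\Sigma|\le ka_n\}$ be the set of those $y$ whose partial sums are all at least $-ka_n$.
Every $y$ with $|\Sigma(y)|\le ka_n$ has a cyclic rotation in $G_{j,k}$: start right after a minimum of the partial sums.
So restricting the integral to $G_{j,k}$ costs at most a factor $j$. Since $j^2\binom nj\le2\binom{2n}j$,
\begin{align*}
 A_k&\le2\sum_{j=1}^{2n}\binom{2n}j\int_{G_{j,k}}g^*\,\dd\nu^{\otimes j}\\
 &\le C\,\E\Big[\max_{i\le2n}g(X_i);\ \min_{i\le2n}S_i\ge-(k+R')a_n,\ S_{2n}\le(k+R')a_n\Big]\,.
\end{align*}
For the second inequality, decompose the first $2n$ steps into big and small ones and use \eqref{eq:small}.
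We now apply Lemma~\ref{lem:glue} with $N=N_k$ and $m=2n$, and the upper bound in \eqref{eq:z}.
Since $|X_i|\le2M_N$ for $i\le N$, we get
\[
 A_k\le C\,\E_{\Q_{N_k}}\Big[\max_{i\le N_k}g(X_i)\Big]\le C\,b_k^r\,\omega\big(K/(2b_k)\big)\,,\qquad
 \omega(s):=\sup_{N\ge n_0}\E_{\Q_N}\big[(M_N/a_N)^r;M_N>sa_N\big]\,,
\]
for $n\ge n_0$. By (i), for a suitable $n_0$ the function $\omega$ is bounded and vanishes at infinity.
Dominated convergence for the sum over $k$ gives (iv). This completes the proof of Theorem~\ref{th:crit}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Put $W_n'(K):=n^2\,\E[g_{n,K}(X_1);|X_1+X_2|\le a_n]$. Let $|y|>2a_n$, so that any step within distance
$a_n$ of $-y$ is big. Considering paths with exactly one big step, we get from \eqref{eq:small}
\[
 \P\big(|y+S_{n-1}|\le(1+R')a_n\big)\ge c\,n\,\P(|y+X_1|\le a_n)\,.
\]
By \eqref{eq:append} with $k=1$, it follows that $W_n'(K)\le CW_{N_1}(K/b_1)$ for $K\ge2$. So (iv) implies \eqref{eq:sym}.

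Conversely, fix $j>r/\beta$, let $t\ge4j$ and put $x:=ta_n/(4j)$. If $|X_1|>ta_n$ and $|S_n|\le a_n$, then
$|X_2+\dots+X_n|>2jx$. By \eqref{eq:JD}, \eqref{eq:D} and \eqref{eq:max},
\[
 n\,\P\big(|X_1|>ta_n,\ |S_n|\le a_n\big)\le n^2\sup_s\P\big(|X_1|>x,\ |X_2|>x,\ |X_1+X_2-s|\le a_n\big)+Ct^{-\beta j}\,.
\]
Put $m_k:=\P(|X_1|>x,\ ka_n\le X_1<(k+1)a_n)$ for $k\in\Z$. By the Cauchy--Schwarz inequality, the supremum is at most
\[
 5\sum_km_k^2\le5\,\P\big(|X_1|>x,\ |X_1-X_2|\le a_n\big)\,.
\]
By symmetry we may replace $X_1-X_2$ by $X_1+X_2$. Integrating against $t^{r-1}\dd t$ and using \eqref{eq:layer}
gives $W_n(K)\le CW_n'(K/(8j))+CK^{r-\beta j}$ for $K\ge8j$. So \eqref{eq:sym} implies (iv).

If $\mu(y)\asymp|y|^{-1-\gamma}$, then $W_n'(K)\asymp n^2a_n^{1-r}\sum_{y>Ka_n}y^{r-2-2\gamma}$ for $K\ge2$.
This is infinite for $r\ge2\gamma+1$. Otherwise it is at most $C(n\pi)^2K^{r-2\gamma-1}$, and $n\pi\le C$.
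Finally, let $a_n=\sqrt n$ and $\Theta(x):=\sum_{|y|>x}|y|^r\mu(y)^2$. By symmetry and the inequality
$2\mu(y)\mu(y')\le\mu(y)^2+\mu(y')^2$, for $K\ge2$ we have
\[
 n^{2-r/2}\,\Theta(K\sqrt n)\le W_n'(K)\le C\,n^{(5-r)/2}\,\Theta\big((K-1)\sqrt n\big)\,.
\]
This gives the last claim.
\end{proof}

\section{Proof of Theorem~\ref{th:tight}}
\label{sec:tight}

We condition on the times $t_i$. All our bounds are uniform in these times.
Fix $\eta>0$ and a small $\theta>0$. We call a piece \emph{short} if its length is at most $\theta N$, and \emph{long} otherwise.
There are at most $1/\theta$ long pieces. We write $\Q_t$ for the law of a piece of length $t$, and we fix $n_0$ such that
Theorem~\ref{th:tail}, with $\eps=\frac12$, applies for $t\ge n_0$. In Steps 1 and 2 the constants $C$ may depend on $\eta$, but not on $\theta$.

\step{1} We show that short pieces stay low. For a pinned piece of length $t\ge n_0$, \eqref{eq:prod} and \eqref{eq:max} give
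$\Q_t(M_t>\eta a_N)\le C(t/N)^2$. For $2\le t<n_0$ we have
\[
 \Q_t(M_t>\eta a_N)\le\frac t{z_t}\,\E\big[f_{t-1}(-X_1);\ |X_1|>\eta a_N/t\big]=o(1/N)\,,
\]
by \eqref{eq:max} and because $f_{t-1}$ vanishes at infinity. A short free-end piece exceeds $\eta a_N$ in absolute value
with probability at most $C\theta+o(1)$, by \eqref{eq:free} and \eqref{eq:max}. The lengths of the pieces add up to $N$.
Hence $|x_i|\le\eta a_N$ on all short pieces, except with probability $C\theta+o(1)$.

\step{2} We show that long pieces stay low near their pinned ends. Put $U(m):=\sum_{k<m}u_k$.
By \eqref{eq:doubling}, for large $m$ we have $mu_m\le U(m)\le Cmu_m$ and
$U(2m)-U(m)\ge mu_{2m}\ge cU(2m)$. Iterating, we find $\kappa>0$ such that
\[
 m\,u_m\le C\,(m/N)^\kappa\,N\,u_N\qquad\text{for large }m\le N\,.
\]
Take $m:=\lfloor\gamma N\rfloor$, where $\gamma\in(0,\theta/7)$ is so small that $Ra_{3m}\le\eta a_N/2$ for large $N$.
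For a long piece, \eqref{eq:half}, \eqref{eq:a} and \eqref{eq:max} give
\[
 \Q_t(M_{3m}>\eta a_N)\le C\,\frac{u_{3m}}{u_t}\,\P(M_{6m}>\eta a_N/2)\le C\,\frac{m\,u_m}{N\,u_N}\le C\gamma^\kappa\,.
\]
By time reversal, a bound of the same form holds for the last $3m$ steps of a pinned piece.
We may use the same $\kappa$ for all the laws involved.

\step{3} We conclude. The \emph{central part} of a long piece of length $t$ is the time interval $[2m,t-m]$ if the piece is pinned, and
$[2m,t]$ if it has a free end. For an event $E$ determined by the increments in the central part,
\begin{equation}\label{eq:central}
 \Q_t(E)\le C_\gamma\,\P(E)\,.
\end{equation}
In the pinned case, keep the constraint on the first and last $m$ steps, free the block $\{m+1,\dots,2m\}$,
and use \eqref{eq:doubling} and \eqref{eq:z}. In the free-end case, $\Q_t(E)\le(u_m/u_t)\P(E)$.

By \cite[Theorems~12.4 and~13.2]{Bil99}, tightness of the rescaled path $X^N_s:=x_{\lfloor Ns\rfloor}/a_N$ follows from two properties.
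The first is that $\sup_s|X^N_s|$ is tight. This holds by Step~1, and by Theorem~\ref{th:tail} applied to the long pieces.
The second is that
\[
 \sup_{\substack{s_1\le s\le s_2\\ s_2-s_1\le\delta}}\min\big\{|X^N_s-X^N_{s_1}|,\,|X^N_{s_2}-X^N_s|\big\}\,,\qquad
 |X^N_\delta-X^N_0|\,,\qquad|X^N_{1-}-X^N_{1-\delta}|
\]
vanish in probability as $N\to\infty$ and then $\delta\to0$.

Let $\delta<\gamma/2$. Outside an event of probability $C\theta+C\gamma^\kappa/\theta+o(1)$, Steps~1 and~2 show that every time window of
at most $\delta N+1$ steps has one of two properties: either $|x_i|\le\eta a_N$ throughout the window,
or the window lies in the central part of a long piece. Windows of the first kind contribute at most $2\eta$ to the three quantities.
Windows of the second kind are controlled by \eqref{eq:central} and the invariance principle for the unconditioned walk:
the probability that they contribute more than $2\eta$ vanishes as $N\to\infty$ and then $\delta\to0$.
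Letting $\gamma\to0$ and then $\theta\to0$ proves tightness.

If $\alpha=2$, the unconditioned walk converges to Brownian motion. The same argument then applies to the usual
modulus of continuity, so all limit points are supported by continuous paths. \qed

\end{document}
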